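\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\bullet$}
\newcommand{\opt}{\mathrm{opt}}

\begin{document}

\title{Cheapest Packings of Branchings with Prescribed Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One can decide in polynomial time whether a digraph has $k$ disjoint
branchings of prescribed sizes. We address two questions about the weighted
problem: (A) can a cheapest such packing also be found in polynomial time,
and (B) if not, how well can it be approximated? The answer to (A) is
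negative unless $\mathbf{P}=\mathbf{NP}$. Already for simple digraphs and
costs $0$ and $1$, it is \textbf{NP}-hard to approximate the optimum within
$(1-\varepsilon)\ln k$. For (B), we give an $O(\log n\log m)$-approximation
algorithm for digraphs with $n$ nodes and $m$ arcs. When all arcs of positive
cost leave source nodes, the ratio improves to $1+\ln k$, which is
asymptotically best possible. The general algorithm rests on a new integral
polytope, which describes the ways of enlarging the maximum unions of $i$
branchings for several values of $i$ at once.
\end{abstract}

\section{Introduction}

Theorems on packing arborescences usually come with an algorithm for the
weighted problem. By a theorem of Edmonds \cite{Edmonds}, the unions of $k$
disjoint spanning arborescences with a common root are the common bases of two
matroids, so a cheapest one can be found by weighted matroid intersection (see
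\cite{Zhou} for a recent fast algorithm). The weighted problem remains
tractable when the roots are unspecified \cite{Frank78,FrankBook} and when
they are subject to matroid constraints \cite{KST}. The minimum cost is even
an M-convex function of the root multiplicities \cite{Takazawa}.

An extension of a different kind is due to B\'erczi and Frank \cite{BF}, who
characterized the digraphs having $k$ disjoint branchings of prescribed sizes
$\mu_1,\dots,\mu_k$. Their proof selects the root-sets with the help of the
covering theorem of Frank and Jord\'an \cite{FJ}, and it yields a polynomial
algorithm. The result was generalized by Gao and Yang \cite{GY} and by
Hoppenot, Martin and Szigeti \cite{HMS}. Hoppenot and Szigeti \cite{HS} solved
the augmentation problem in which every new arc is available at unit cost.

The present paper deals with the weighted version, which we call the
\textbf{cheapest packing problem}:
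\begin{quote}
Given a digraph $D=(V,A)$, a cost function $c:A\to\mathbf{Z}_+$ and positive
integers $\mu_1\ge\dots\ge\mu_k$, find disjoint branchings $B_1,\dots,B_k$
with $|B_j|=\mu_j$ whose total cost is minimum.
\end{quote}
We know of no earlier determination of its complexity, and its closest
relatives are all easy. For equal sizes it is a weighted matroid intersection
problem. Its undirected counterpart, on forests of prescribed sizes, is solved
by the greedy algorithm on a union of matroids. The \textbf{NP}-hardness
pointed out in \cite{BF} concerns costs on the edges of an auxiliary bipartite
graph, that is, on pairs formed by a branching and a node. It does not apply
to costs on the arcs of $D$.

We show that the cheapest packing problem is nevertheless intractable. It
contains the set cover problem, even for simple digraphs and costs $0$ and
$1$, and so it is \textbf{NP}-hard to approximate within
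$(1-\varepsilon)\ln k$ (Theorem~\ref{thm:hard}). In our hard instances, every
arc of positive cost leaves a source node. For this class we obtain the
matching ratio $1+\ln k$ (Theorem~\ref{thm:source}). For arbitrary instances
we give a polynomial algorithm with ratio $O(\log n\log m)$
(Theorem~\ref{thm:approx}). In the general case a logarithmic factor remains
between our two bounds.

All these results start from reading the theorem of \cite{BF} as a list of $k$
conditions, the $i$-th of which asks for a large enough union of $i$
branchings. Section~\ref{sec:hard} shows that a single arc can help with an
arbitrary subset of these conditions and with no others.
Section~\ref{sec:polytope} shows that the obstructions belonging to different
conditions can still be uncrossed, and this leads to an integral polytope
(Theorem~\ref{thm:integral}). Section~\ref{sec:approx} derives the
approximation algorithm. We use three standard methods along the way: the
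dual uncrossing technique of Edmonds and Giles \cite{EG}, the heavy path
decomposition of Sleator and Tarjan \cite{ST}, and the analysis of greedy
covering as in Chv\'atal \cite{Chvatal}.

\subsection{Notions and notation}

Let $D=(V,A)$ be a digraph with $n$ nodes and $m$ arcs. Parallel arcs are
allowed unless $D$ is called \textbf{simple}. An arc \textbf{enters} a set
$X\subseteq V$ if its head is in $X$ and its tail is not, and it is
\textbf{induced} by $X$ if both its ends are in $X$. For $F\subseteq A$, the
number of arcs of $F$ entering $X$ is denoted by $\varrho_F(X)$. The function
$\varrho_F$ is submodular. A \textbf{source} is a node entered by no arc of
$D$.

A \textbf{subpartition} is a possibly empty family $\mathcal P$ of disjoint
non-empty subsets of $V$. We put
$e_F(\mathcal P):=\sum_{X\in\mathcal P}\varrho_F(X)$.

A \textbf{branching} is an arc set $B$ that is a forest in the undirected
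sense and enters each node at most once. Its \textbf{root-set} consists of the
$n-|B|$ nodes not entered by $B$. Disjoint branchings are always meant to be
arc-disjoint.

For a function $x$ and a set $Z$, let $\widetilde x(Z):=\sum_{z\in Z}x(z)$.
The incidence vector of $Z$ is $\chi_Z$. We write $t^+:=\max\{t,0\}$ and
$H(t):=1+\frac12+\dots+\frac1t\le 1+\ln t$.

An arc set is \textbf{feasible} if it includes disjoint branchings of sizes
$\mu_1,\dots,\mu_k$. We assume that $A$ is feasible, so $k\le m$ and
$\mu_1\le n-1$. Since $c\ge0$, the optimum of the cheapest packing problem,
denoted by $\opt$, equals the minimum cost of a feasible set.

\section{Background results}

\subsection{Branchings with prescribed sizes}

\begin{theorem}[B\'erczi and Frank \cite{BF}]\label{thm:BF}
Let $\mu_1,\dots,\mu_k$ be integers between $0$ and $n-1$. A set
$F\subseteq A$ includes disjoint branchings of sizes $\mu_1,\dots,\mu_k$ if
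and only if
\begin{equation}\label{eq:BF}
e_F(\mathcal P)\ \ge\ \sum_{j=1}^k\bigl(|\mathcal P|-(n-\mu_j)\bigr)^+
\quad\text{for every subpartition $\mathcal P$ of $V$.}
\end{equation}
\end{theorem}

The theorem is stated in \cite{BF} for positive sizes, but a size equal to $0$
contributes nothing to \eqref{eq:BF}. The branchings can be constructed in
polynomial time, because the two tools of the proof, the covering theorem of
\cite{FJ} and Edmonds' theorem, are both algorithmic \cite{FJ,Lovasz}.

For an integer $i\ge0$, define the \textbf{deficiency of $F$ at level $i$} by
\[
\varphi_i(F):=\max\{\,i|\mathcal P|-e_F(\mathcal P):\
\mathcal P\text{ a subpartition of }V\}.
\]
We call $i-\varrho_F(X)$ the \textbf{value} of a non-empty set $X$ at level
$i$, so $\varphi_i(F)$ is the largest total value of a subpartition. It can be
computed in polynomial time (see \cite{FrankBook}).

Clearly $\varphi_i(F)$ is non-increasing in $F$, and adding one arc lowers it
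by at most one. As a function of $i$, it is a maximum of affine functions with
slopes between $0$ and $n$. Since also $\varphi_0(F)=0$ and
$\varphi_1(F)\ge1$, we have
\begin{equation}\label{eq:convex}
1\le\varphi_1(F)-\varphi_0(F)\le\varphi_2(F)-\varphi_1(F)\le\dots\le n.
\end{equation}

\begin{corollary}\label{cor:levels}
Let $n-1\ge\mu_1\ge\dots\ge\mu_k\ge0$ and $N_i:=\sum_{j=1}^i(n-\mu_j)$. A set
$F\subseteq A$ is feasible if and only if $\varphi_i(F)\le N_i$ for
$i=1,\dots,k$.
\end{corollary}

\begin{proof}
The numbers $n-\mu_j$ are non-decreasing in $j$. Hence the right-hand side of
\eqref{eq:BF} equals $\max\{i|\mathcal P|-N_i:\ 0\le i\le k\}$, where
$N_0:=0$.
\end{proof}

\begin{corollary}\label{cor:saturated}
Every $F\subseteq A$ includes disjoint branchings $B_1,\dots,B_k$ whose
root-sets satisfy
\begin{equation}\label{eq:saturated}
|R_1|+\dots+|R_i|=\varphi_i(F)\quad\text{for }i=1,\dots,k.
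\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:convex}, Corollary~\ref{cor:levels} applies to the sizes
$n-(\varphi_j(F)-\varphi_{j-1}(F))$, and its conditions hold with equality.
\end{proof}

\subsection{Covering problems and polyhedra}

The set cover problem asks for a smallest subfamily of a given family of sets
that covers the ground-set.

\begin{theorem}[Dinur and Steurer \cite{DS}]\label{thm:DS}
For every $\varepsilon>0$, it is \textbf{NP}-hard to approximate the set cover
problem within $(1-\varepsilon)\ln N$, where $N$ is the size of the instance.
\end{theorem}

\begin{theorem}[Wolsey \cite{Wolsey}]\label{thm:Wolsey}
Let $f$ be a non-decreasing, integer-valued submodular function on a set $E$
with non-negative costs. Suppose that $f(\emptyset)=0$ and $f(\{e\})\le k$ for
every $e\in E$. The greedy algorithm finds a set $Z$ with $f(Z)=f(E)$ whose
cost is at most $H(k)$ times the minimum.
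\end{theorem}

We also need the truncation theorem (see \cite{FrankBook}): if $p$ satisfies
the supermodular inequality for every two intersecting sets, then the function
$\hat p(Y):=\max\{\widetilde p(\mathcal P):\mathcal P\text{ a subpartition of }Y\}$
is supermodular.

Finally, we use two facts from polyhedral theory (see \cite{Schrijver}). A
rational polytope is integral if every integral objective function has an
integral minimum over it. A matrix is totally unimodular if its rows are
indexed by the nodes of a rooted forest and each column is, up to sign, the
incidence vector of a possibly empty path leading towards a root. Indeed, up
to the signs of the columns, such a matrix is a network matrix.

\section{The complexity of the cheapest packing problem}\label{sec:hard}

\subsection{Lowering a prescribed set of deficiencies}

A \textbf{star} consists of a centre $v$ and a set $L$ of leaves. For each
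$u\in L$ it has $a(u)\ge0$ parallel arcs from $v$ to $u$. For each $u$ in a
specified subset $L'\subseteq L$ it has one arc from $u$ to $v$.

\begin{lemma}\label{lem:star}
The deficiency of a star at a level $i\ge1$ is
\[
\sum_{u\in L}(i-a(u))^+\ +\ \bigl(i-|\{u\in L':a(u)<i\}|\bigr)^+ .
\]
\end{lemma}

\begin{proof}
Let $w(u):=(i-a(u))^+$. A non-empty set $X\subseteq L$ has value
$i-\widetilde a(X)\le\widetilde w(X)$. Hence the largest total value of a
subpartition of a set $Y\subseteq L$ is $\widetilde w(Y)$, and it is attained
by the singletons $\{u\}\subseteq Y$ with $a(u)<i$. In particular, the best
subpartition that leaves $v$ uncovered has value $\widetilde w(L)$.

The best subpartition having a given set $X\ni v$ as a member has value
\[
i-|L'-X|+\widetilde w(L-X)
=\widetilde w(L)+i-\bigl(|L'-X|+\widetilde w(X-v)\bigr).
\]
The last bracket can be minimized leaf by leaf. A leaf $u\in L'$ contributes
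$\min\{1,w(u)\}$, and the other leaves contribute $0$. So the minimum is
$|\{u\in L':a(u)<i\}|$, and the formula follows.
\end{proof}

For $I\subseteq\{1,\dots,k\}$, let $G_I$ be the star with leaves
$u_0,u_1,\dots,u_k$, with $L'=\{u_1,\dots,u_k\}$, and with
\[
a(u_0):=0,\qquad
a(u_j):=\begin{cases} j & \text{if } j\in I,\\
j-1 & \text{if } j\notin I\end{cases}\quad(j=1,\dots,k).
\]
Let $e_I$ denote a new arc from $u_0$ to the centre.

\begin{lemma}\label{lem:gadget}
Let $1\le i\le k$. Adding $e_I$ to $G_I$ lowers the deficiency at level $i$ by
one if $i\in I$, and leaves it unchanged if $i\notin I$.
\end{lemma}

\begin{proof}
For $j\ge1$, the inequality $a(u_j)<i$ holds if $j<i$ and fails if $j>i$. For
$j=i$ it holds precisely when $i\notin I$. Thus
$|\{u\in L':a(u)<i\}|=i-\chi_I(i)$, and the second term in
Lemma~\ref{lem:star} is $\chi_I(i)$. Adding $e_I$ puts $u_0$ into $L'$. This
makes the second term $0$ and does not affect the first.
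\end{proof}

\subsection{A logarithmic lower bound}

\begin{theorem}\label{thm:hard}
For every $\varepsilon>0$, it is \textbf{NP}-hard to approximate the cheapest
packing problem within $(1-\varepsilon)\ln k$. There is a constant $\gamma>0$
for which it is also \textbf{NP}-hard to approximate it within $\gamma\ln m$.
Both statements hold even if $D$ is simple, all costs are $0$ or $1$, and
every arc of cost $1$ leaves a source.
\end{theorem}

\begin{proof}
Consider a set cover instance, given by a family $\mathcal I$ whose union is
$\{1,\dots,k\}$. Let $D$ be the disjoint union of the digraphs $G_I+e_I$ for
$I\in\mathcal I$. The arcs $e_I$ get cost $1$. The other arcs get cost $0$,
and their set is denoted by $F_0$. Define
\[
N_0:=0,\qquad N_i:=\varphi_i(F_0)-1,\qquad \mu_i:=n-(N_i-N_{i-1})
\qquad(i=1,\dots,k).
\]

Splitting a set along the components of $D$ does not lower the total value.
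Hence every deficiency is the sum of the corresponding deficiencies of the
components.

\begin{claim}\label{cl:sizes}
$n-1\ge\mu_1\ge\dots\ge\mu_k\ge1$.
\end{claim}

\begin{proof}
The sizes are non-increasing by \eqref{eq:convex}. A leaf $u_0$ and its
complement are entered by no arc of $F_0$. Hence $\varphi_1(F_0)\ge2$, that
is, $\mu_1\le n-1$.

When the level is raised from $k-1$ to $k$, the first term of
Lemma~\ref{lem:star} for $G_I$ grows by $k+1-\chi_I(k)$ and the second by at
most $\chi_I(k)$. As $G_I$ has $k+2$ nodes, we get
$N_k-N_{k-1}\le\varphi_k(F_0)-\varphi_{k-1}(F_0)\le n-1$, that is,
$\mu_k\ge1$.
\end{proof}

For $\mathcal J\subseteq\mathcal I$, let
$F_{\mathcal J}:=F_0\cup\{e_I:I\in\mathcal J\}$. Lemma~\ref{lem:gadget} gives
\[
\varphi_i(F_{\mathcal J})=N_i+1-|\{I\in\mathcal J:i\in I\}|
\qquad(i=1,\dots,k).
\]
By Corollary~\ref{cor:levels}, $F_{\mathcal J}$ is feasible if and only if
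$\mathcal J$ covers $\{1,\dots,k\}$. So the two problems have the same
optimum, and a packing of cost $t$ yields a cover by $t$ sets.

To make $D$ simple, replace each centre by a complete digraph on $k+1$ nodes
whose arcs have cost $0$. The at most $k$ parallel arcs going to a leaf now
start at distinct nodes of this complete digraph, and the arcs that entered
the centre end at any of its nodes. A set that splits such a complete digraph
is entered by at least $k$ arcs of cost $0$. Its value is therefore
non-positive at the levels $1,\dots,k$, and it can be omitted from any
subpartition. Hence the deficiencies at these levels are unchanged. We keep
the numbers $N_i$ and compute the sizes $\mu_i$ from the new value of $n$.
Then Claim~\ref{cl:sizes} and the equivalence above remain valid.

The resulting digraph has $O(k^2|\mathcal I|)$ arcs, so both statements follow
from Theorem~\ref{thm:DS}.
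\end{proof}

\begin{remark}
In the terms of \cite{HS}, Theorem~\ref{thm:hard} says that the augmentation
problem for branchings of prescribed sizes becomes \textbf{NP}-hard as soon as
the new arcs must be taken from a given list.
\end{remark}

\subsection{Arcs leaving sources}

For the class of instances that appears in Theorem~\ref{thm:hard}, the bound
$\ln k$ is asymptotically exact.

\begin{theorem}\label{thm:source}
If every arc of positive cost leaves a source, then a packing of cost at most
$H(k)\cdot\opt$ can be found in polynomial time.
\end{theorem}

\begin{proof}
Let $S$ be the set of sources, $E$ the set of arcs of positive cost, and
$F_0:=A-E$. Fix a level $i\ge1$, and let
$\psi_i(Z):=\varphi_i(F_0\cup Z)$ for $Z\subseteq E$.

\begin{claim}
The function $\psi_i$ is supermodular.
\end{claim}

\begin{proof}
No set has value larger than $i$, and the singletons of $S$ have value $i$.
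So the members of a subpartition that meet $S$ may be replaced by all the
singletons of $S$. Let $p(X):=i-\varrho_{F_0}(X)$ for
$\emptyset\ne X\subseteq V-S$. Every arc of $E$ with head in such a set $X$
enters $X$, and therefore
\[
\psi_i(Z)=i|S|+\max\{\hat p(Y)-\varrho_Z(Y):\ Y\subseteq V-S\}.
\]
Let $Y_1$ and $Y_2$ attain this maximum for $Z_1$ and $Z_2$, respectively.
Checking the arcs one by one gives
\[
\varrho_{Z_1}(Y_1)+\varrho_{Z_2}(Y_2)\ \ge\
\varrho_{Z_1\cup Z_2}(Y_1\cap Y_2)+\varrho_{Z_1\cap Z_2}(Y_1\cup Y_2).
\]
As $\hat p$ is supermodular, we obtain
$\psi_i(Z_1)+\psi_i(Z_2)\le\psi_i(Z_1\cup Z_2)+\psi_i(Z_1\cap Z_2)$.
\end{proof}

Since $\psi_i$ is also non-increasing, $\max\{\psi_i,N_i\}$ is supermodular.
Hence
\[
f(Z):=\sum_{i=1}^k\bigl(\max\{\psi_i(\emptyset),N_i\}-\max\{\psi_i(Z),N_i\}\bigr)
\]
is non-decreasing and submodular, and $f(\{e\})\le k$ for every $e\in E$. By
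Corollary~\ref{cor:levels}, $f(Z)=f(E)$ holds exactly when $F_0\cup Z$ is
feasible. Now apply Theorem~\ref{thm:Wolsey}.
\end{proof}

This argument does not extend to arbitrary arcs. For example, let
$V=\{r,x,y\}$ and $F=\{yx\}$. Neither of the arcs $rx$ and $xy$ lowers
$\varphi_1(F)=2$ alone, but together they do. We therefore have to understand
which \emph{sets} of arcs lower which deficiencies.

\section{The polytope of simultaneous improvements}\label{sec:polytope}

Throughout this section, $F\subseteq A$ is fixed and $R_1,\dots,R_k$ are
root-sets provided by Corollary~\ref{cor:saturated}. Let
$Q_i:=R_1\cup\dots\cup R_i$. All levels are taken from $\{1,\dots,k\}$.

\subsection{Tight sets, blocks and barriers}

For a non-empty set $X\subseteq V$, let
\[
\sigma_i(X):=\varrho_F(X)+\sum_{j=1}^i|R_j\cap X|-i .
\]
Each of the disjoint branchings $B_1,\dots,B_i$ has a root in $X$ or an arc
entering $X$, so $\sigma_i(X)\ge0$. We call $X$ \textbf{$i$-tight} if
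$\sigma_i(X)=0$.

\begin{lemma}\label{lem:optimal}
A subpartition $\mathcal P$ attains the maximum in the definition of
$\varphi_i(F)$ if and only if its members are $i$-tight and cover $Q_i$.
\end{lemma}

\begin{proof}
Let $Y$ be the union of the members of $\mathcal P$. Then
\[
i|\mathcal P|-e_F(\mathcal P)=\sum_{j=1}^i|R_j\cap Y|-\sum_{X\in\mathcal P}\sigma_i(X),
\]
and the statement follows from \eqref{eq:saturated}.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $i\le i'$, let $X$ be $i$-tight, let $X'$ be $i'$-tight, and suppose that
$X\cap X'\ne\emptyset$. Then $X\cup X'$ is $i$-tight, $X\cap X'$ is
$i'$-tight, and $X'-X$ is disjoint from $R_j$ whenever $i<j\le i'$.
\end{lemma}

\begin{proof}
The submodularity of $\varrho_F$ gives
\[
0=\sigma_i(X)+\sigma_{i'}(X')\ \ge\ \sigma_i(X\cup X')+\sigma_{i'}(X\cap X')
+\sum_{i<j\le i'}|R_j\cap(X'-X)| ,
\]
and every term on the right is non-negative.
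\end{proof}

A \textbf{block} is a pair $(i,U)$ in which $U$ is a maximal $i$-tight set
that meets $Q_i$. We call $i$ its level. By Lemmas~\ref{lem:optimal} and
\ref{lem:tight}, the blocks of level $i$ are pairwise disjoint and cover
$Q_i$. Moreover, by Lemma~\ref{lem:tight} and the maximality of $U$,
\begin{equation}\label{eq:laminar}
\text{if $(i,U)$ and $(i',U')$ are blocks, $i\le i'$ and
$U\cap U'\ne\emptyset$, then $U'\subseteq U$.}
\end{equation}
The set of all blocks is denoted by $\mathcal B$.

A \textbf{barrier} of a block $(i,U)$ is a pair $(i,W)$ such that
$Q_i\cap U\subseteq W\subseteq U$ and $W$ is a union of $i$-tight sets each of
which meets $Q_i$. For example, $(i,U)$ is a barrier of itself. The maximal
$i$-tight subsets of $W$ are the \textbf{pieces} of the barrier. By
Lemma~\ref{lem:tight} they partition $W$, and each of them meets $Q_i$.

Let $C(i,W)$ be the set of arcs of $A-F$ that enter a piece of $(i,W)$.
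Equivalently, an arc of $A-F$ is in $C(i,W)$ if its head is in $W$ and no
$i$-tight subset of $W$ induces it. For $Z\subseteq A-F$ and a block $\beta$,
let
\[
g_Z(\beta):=\min\{|Z\cap C(i,W)|:\ (i,W)\text{ a barrier of }\beta\}.
\]

\begin{lemma}\label{lem:gain}
Let $Z\subseteq A-F$ and let $i$ be a level.

\noindent\textbf{(A)} \ $\varphi_i(F)-\varphi_i(F\cup Z)$ is at most the sum
of $g_Z(\beta)$ over the blocks $\beta$ of level $i$.

\noindent\textbf{(B)} \ If $g_Z(\beta)\ge1$ for some block $\beta$ of level
$i$, then $\varphi_i(F\cup Z)<\varphi_i(F)$.
\end{lemma}

\begin{proof}
\textbf{(A)} In every block of level $i$, choose a barrier attaining the
minimum. The pieces of these barriers form a subpartition $\mathcal P$ that
attains $\varphi_i(F)$, by Lemma~\ref{lem:optimal}. Hence
$\varphi_i(F\cup Z)\ge\varphi_i(F)-e_Z(\mathcal P)$, and $e_Z(\mathcal P)$ is
the sum in question.

\textbf{(B)} Let $\beta=(i,U)$, and suppose that
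$\varphi_i(F\cup Z)=\varphi_i(F)$. A subpartition $\mathcal P$ attaining
$\varphi_i(F\cup Z)$ then attains $\varphi_i(F)$ as well, and
$e_Z(\mathcal P)=0$. Let $W$ be the union of the members of $\mathcal P$ that
meet $Q_i\cap U$. These members are $i$-tight, so they lie in $U$, and they
cover $Q_i\cap U$. Thus $(i,W)$ is a barrier of $\beta$, and there is an arc
$e\in Z\cap C(i,W)$. The member of $\mathcal P$ containing the head of $e$ is
an $i$-tight subset of $W$, so it does not induce $e$. Therefore $e$ enters
this member, contradicting $e_Z(\mathcal P)=0$.
\end{proof}

\subsection{Uncrossing barriers}

\begin{lemma}\label{lem:uncross}
Let $(i,W)$ and $(i',W')$ be barriers of the blocks $\beta$ and $\beta'$,
respectively, where $i\le i'$ and $W\cap W'\ne\emptyset$. Then $(i,W\cup W')$
is a barrier of $\beta$, and $\beta'$ has a barrier $(i',W^*)$ with
$W^*\subseteq W\cap W'$ for which
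\begin{equation}\label{eq:uncross}
\chi_{C(i,W)}+\chi_{C(i',W')}\ \ge\ \chi_{C(i,W\cup W')}+\chi_{C(i',W^*)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta=(i,U)$ and $\beta'=(i',U')$. By \eqref{eq:laminar}, we have
$U'\subseteq U$.

\begin{claim}\label{cl:roots}
$Q_{i'}\cap U'\subseteq W$.
\end{claim}

\begin{proof}
The nodes of $Q_i\cap U'$ belong to $Q_i\cap U\subseteq W$. Some piece $X$ of
$(i,W)$ meets $U'$. Lemma~\ref{lem:tight}, applied to $X$ and $U'$, shows that
$R_j\cap U'\subseteq X$ for $i<j\le i'$.
\end{proof}

Every piece $X'$ of $(i',W')$ contains a node of $Q_{i'}\cap U'$. By
Claim~\ref{cl:roots} it meets a piece $X$ of $(i,W)$, and then $X\cup X'$ is
$i$-tight. Consequently,
\begin{equation}\label{eq:absorb}
\text{each piece of either barrier lies in an $i$-tight subset of $W\cup W'$
that meets $Q_i$.}
\end{equation}
It follows that $(i,W\cup W')$ is a barrier of $\beta$.

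The set $W\cap W'$ is the union of the non-empty sets $X\cap X'$, where $X$
and $X'$ are pieces of the two barriers, and these sets are $i'$-tight. Let
$W^*$ be the union of those maximal $i'$-tight subsets of $W\cap W'$ that meet
$Q_{i'}$. By Claim~\ref{cl:roots}, $Q_{i'}\cap U'\subseteq W\cap W'$. Hence
$(i',W^*)$ is a barrier of $\beta'$.

It remains to check \eqref{eq:uncross} for an arc $e\in A-F$ with head $v$. If
$v\notin W\cup W'$, both sides are $0$. Suppose that $v\in W\cup W'$. If the
left-hand side is $2$, there is nothing to prove. If $v$ is in exactly one of
$W$ and $W'$, the last term of \eqref{eq:uncross} is $0$, so we are also done
if the left-hand side is $1$.

In all the remaining cases, $e$ is induced by a piece of one of the two
barriers, and so $e\notin C(i,W\cup W')$ by \eqref{eq:absorb}. This proves
\eqref{eq:uncross} unless $v\in W^*$ and the left-hand side is $0$. In that
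case $e$ is induced by a piece $X$ of $(i,W)$ and by a piece $X'$ of
$(i',W')$. The $i'$-tight set $X\cap X'$ contains $v$, so it is included in
$W^*$. Therefore $e\notin C(i',W^*)$ as well.
\end{proof}

\subsection{Integrality}

Let $\Pi(F)$ be the set of pairs
$(x,g)\in[0,1]^{A-F}\times[0,1]^{\mathcal B}$ for which
\begin{equation}\label{eq:polytope}
\widetilde x(C(i,W))\ \ge\ g(\beta)\quad
\text{for every block $\beta$ and every barrier $(i,W)$ of $\beta$.}
\end{equation}
An integral point of $\Pi(F)$ consists of an arc set $Z$ and a set of blocks
$\beta$ that all have $g_Z(\beta)\ge1$.

\begin{theorem}\label{thm:integral}
The polytope $\Pi(F)$ is integral.
\end{theorem}

\begin{proof}
Fix integral vectors $a$ and $b$, and minimize $ax+bg$ over $\Pi(F)$. The dual
program has non-negative variables $y(i,W)$ for the barriers, $z(e)$ for the
arcs of $A-F$, and $w(\beta)$ for the blocks. It maximizes
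$-\widetilde z(A-F)-\widetilde w(\mathcal B)$ subject to
\[
\sum_{(i,W):\ e\in C(i,W)}y(i,W)-z(e)\le a(e),\qquad
-\sum_{(i,W)\text{ a barrier of }\beta}y(i,W)-w(\beta)\le b(\beta)
\]
for all arcs $e\in A-F$ and all blocks $\beta$.

Let $s(i,W):=|W|+k-i\ge1$. Among the optimal dual solutions, consider those
minimizing $\sum y(i,W)s(i,W)$. Their $y$-parts form a polytope, so we can
choose one of them that maximizes $\sum y(i,W)s(i,W)^2$. Let $\mathcal L$ be
the set of barriers on which this $y$ is positive. Write
$(i',W')\preceq(i,W)$ if $W'\subseteq W$ and $i\le i'$.

\begin{claim}\label{cl:laminar}
If $(i,W),(i',W')\in\mathcal L$ and $W\cap W'\ne\emptyset$, then these two
barriers are comparable.
\end{claim}

\begin{proof}
Suppose that they are not, and let $i\le i'$. Decrease $y$ on both of them by
a small $\eta>0$, and increase it by $\eta$ on the barriers $(i,W\cup W')$ and
$(i',W^*)$ of Lemma~\ref{lem:uncross}. The sum of $y$ over the barriers of any
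block is unchanged. Together with \eqref{eq:uncross}, this shows that the new
solution is again dual optimal.

If $W^*\ne W\cap W'$, then $\sum ys$ decreases, which is impossible. Otherwise
$\sum ys$ is unchanged, and $\sum ys^2$ increases by
\[
2\eta\,|W'-W|\,\bigl(|W-W'|+i'-i\bigr).
\]
This number is positive because the two barriers are incomparable, and we have
a contradiction again.
\end{proof}

By Claim~\ref{cl:laminar}, the members of $\mathcal L$ above any given member
form a chain. So $\preceq$ makes $\mathcal L$ a rooted forest whose roots are
the maximal members.

\begin{claim}\label{cl:TU}
The rows of \eqref{eq:polytope} that belong to $\mathcal L$ form a totally
unimodular matrix.
\end{claim}

\begin{proof}
We show that the non-zero entries of each column lie on a path leading towards
a root. Let $(i_1,W_1)\preceq(i_2,W_2)\preceq(i_3,W_3)$ be members of
$\mathcal L$.

Consider the column of an arc $e$ with head $v$. All barriers with
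$e\in C(i,W)$ contain $v$, so those in $\mathcal L$ form a chain. Suppose that
$e$ is in $C(i_1,W_1)$ and in $C(i_3,W_3)$, but not in $C(i_2,W_2)$. Since
$v\in W_2$, the arc $e$ is induced by a piece $X_2$ of $(i_2,W_2)$. Let $X_3$
be the piece of $(i_3,W_3)$ containing $v$. As $i_3\le i_2$, the set
$X_2\cup X_3$ is an $i_3$-tight subset of $W_3$ by Lemma~\ref{lem:tight}. It
induces $e$, contradicting $e\in C(i_3,W_3)$.

Now consider the column of a block $(i,U)$. All its barriers include the
non-empty set $Q_i\cap U$, so those in $\mathcal L$ form a chain. If
$(i_1,W_1)$ and $(i_3,W_3)$ are among them, then $i_2=i$ and $W_2$ meets $U$.
Hence $(i_2,W_2)$ is a barrier of the same block.
\end{proof}

The chosen dual solution shows that the minimum does not change when the
inequalities \eqref{eq:polytope} are kept only for the members of
$\mathcal L$. By Claim~\ref{cl:TU}, this reduced program, together with the
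bounds $0$ and $1$ on the variables, has an integral optimum value. As this
holds for all integral $a$ and $b$, the polytope is integral.
\end{proof}

\subsection{Algorithmic aspects}\label{sec:algo}

Add a new node, and an arc from it to each node of $R_j$ for every $j\le i$.
Then $\sigma_i+i$ is the in-degree function of $F$ together with these arcs.
So minimum cut computations decide whether a given non-empty set is included
in an $i$-tight set, and if it is, they find the smallest and the largest such
set. In particular, the blocks can be computed in polynomial time.

Fix a block $(i,U)$ and a vector $x\ge0$. For a node $v\in U$, let $T(v)$ be
the smallest $i$-tight set containing $v$. For an arc $e$ induced by $U$, let
$T(e)$ be the smallest $i$-tight set inducing $e$. The unions $W$ of $i$-tight
sets with $Q_i\cap U\subseteq W\subseteq U$ are exactly the sets between these
two bounds that include $T(v)$ for each $v\in W$. They form a family closed
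under union and intersection. On this family, the total $x$-value of the arcs
entering the maximal $i$-tight subsets of $W$ is
\[
\sum\bigl[x(e):\text{ the head of $e$ is in }W\bigr]
-\sum\bigl[x(e):\ e\text{ is induced by }U,\ T(e)\subseteq W\bigr],
\]
where $e$ ranges over $A-F$. This is a submodular function of $W$. Discarding
the maximal $i$-tight subsets that avoid $Q_i$ turns $W$ into a barrier and
does not increase the function. Therefore a barrier minimizing
$\widetilde x(C(i,W))$ can be found by submodular function minimization.

So the separation problem for $\Pi(F)$ is solvable in polynomial time. By the
results of Gr\"otschel, Lov\'asz and Schrijver \cite{GLS}, we can then
optimize over $\Pi(F)$ in polynomial time, also with additional linear
equations. We can also write any given point of $\Pi(F)$ as a convex
combination of polynomially many vertices.

\section{Approximating a cheapest packing}\label{sec:approx}

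\subsection{A cheap improving step}

Define the \textbf{total excess} of $F\subseteq A$ by
\[
\Delta(F):=\sum_{i=1}^k(\varphi_i(F)-N_i)^+ .
\]
By Corollary~\ref{cor:levels}, $F$ is feasible if and only if $\Delta(F)=0$.
Let $\lambda:=1+\log_2n$.

An integral point of $\Pi(F)$ may select many blocks of the same level, and
then the number of selected blocks may far exceed the decrease of $\Delta$. We
avoid this by selecting blocks from one chain only, at the price of the factor
$\lambda$.

\begin{lemma}\label{lem:step}
If $\Delta(F)>0$, then we can find in polynomial time a set $Z\subseteq A-F$
and an integer $t\ge1$ for which
\[
\Delta(F\cup Z)\le\Delta(F)-t\qquad\text{and}\qquad
\widetilde c(Z)\le\frac{t\,\lambda\cdot\opt}{\Delta(F)} .
\]
\end{lemma}

\begin{proof}
Let $\mathcal B'$ consist of the blocks whose level $i$ satisfies
$\varphi_i(F)>N_i$. We say that $(i',U')$ is below $(i,U)$ if $i<i'$ and
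$U'\subseteq U$. By \eqref{eq:laminar}, this order makes $\mathcal B'$ a
rooted forest, and incomparable blocks are disjoint. Call a child $(i',U')$ of
$(i,U)$ \textbf{heavy} if $|U'|>|U|/2$. A block has at most one heavy child.
Joining each block to its heavy child thus partitions $\mathcal B'$ into
paths, which we call \textbf{heavy paths}. The blocks on a heavy path have
distinct levels.

For a heavy path $\mathcal K$, let
\begin{equation}\label{eq:LP}
\theta(\mathcal K):=\min\{\,cx:\ (x,g)\in\Pi(F),\
\widetilde g(\mathcal K)=1,\ g(\beta)=0\text{ for }\beta\notin\mathcal K\,\},
\end{equation}
with $\theta(\mathcal K):=\infty$ if there is no such point.

\begin{claim}\label{cl:heavy}
Some heavy path $\mathcal K$ satisfies
$\theta(\mathcal K)\le\lambda\cdot\opt/\Delta(F)$.
\end{claim}

\begin{proof}
Let $F^*$ be a feasible set of cost $\opt$, and let $Z^*:=F^*-F$. Since
$F\cup Z^*$ is feasible, Part (A) of Lemma~\ref{lem:gain} gives
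\begin{equation}\label{eq:total}
\sum_{\beta\in\mathcal B'}g_{Z^*}(\beta)\ \ge\ \Delta(F).
\end{equation}
For a heavy path $\mathcal K$, let $Z_{\mathcal K}$ be the set of arcs of
$Z^*$ whose head lies in the top block of $\mathcal K$, and let
$G_{\mathcal K}:=\sum_{\beta\in\mathcal K}g_{Z^*}(\beta)$.

The blocks of $\mathcal B'$ containing a given node form a path that starts at
a root of the forest. Whenever this path passes from one heavy path to
another, the number of nodes of the block drops by at least a half. So it
meets at most $\lambda$ heavy paths, and each arc belongs to at most $\lambda$
of the sets $Z_{\mathcal K}$. Hence
$\sum_{\mathcal K}\widetilde c(Z_{\mathcal K})\le\lambda\cdot\opt$. By
\eqref{eq:total}, there is a heavy path $\mathcal K$ with
$G_{\mathcal K}\ge1$ and
$\widetilde c(Z_{\mathcal K})/G_{\mathcal K}\le\lambda\cdot\opt/\Delta(F)$.

Put $x:=\chi_{Z_{\mathcal K}}/G_{\mathcal K}$. Put
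$g(\beta):=g_{Z^*}(\beta)/G_{\mathcal K}$ for $\beta\in\mathcal K$, and
$g(\beta):=0$ otherwise. If $(i,W)$ is a barrier of a block of $\mathcal K$,
then every arc of $Z^*\cap C(i,W)$ is in $Z_{\mathcal K}$. Therefore $(x,g)$
is a feasible solution of \eqref{eq:LP}, and its cost is
$\widetilde c(Z_{\mathcal K})/G_{\mathcal K}$.
\end{proof}

Solve \eqref{eq:LP} for every heavy path. Let $\mathcal K$ be a path for which
$\theta:=\theta(\mathcal K)$ is smallest, and let $(x,g)$ be an optimal
solution for it. Write $(x,g)$ as a convex combination of vertices of
$\Pi(F)$ with positive coefficients. All this takes polynomial time, by
Section~\ref{sec:algo}.

These vertices are integral by Theorem~\ref{thm:integral}, and their $g$-parts
vanish outside $\mathcal K$. We have $cx=\theta\,\widetilde g(\mathcal K)$,
$\widetilde g(\mathcal K)=1$ and $c\ge0$. Hence one of the vertices, say
$(\chi_Z,\chi_{\mathcal K'})$, satisfies $t:=|\mathcal K'|\ge1$ and
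$\widetilde c(Z)\le\theta t$. By Claim~\ref{cl:heavy}, $Z$ meets the required
bound on the cost.

Every $\beta\in\mathcal K'$ has $g_Z(\beta)\ge1$. These blocks have $t$
distinct levels $i$, and $\varphi_i(F)>N_i$ holds at each of them. By Part (B)
of Lemma~\ref{lem:gain}, adding $Z$ lowers the deficiency at all these levels,
and it raises none of the others. Thus $\Delta(F\cup Z)\le\Delta(F)-t$.
\end{proof}

\subsection{The approximation algorithm}

\begin{theorem}\label{thm:approx}
There is a polynomial algorithm that finds disjoint branchings of sizes
$\mu_1,\dots,\mu_k$ whose total cost is at most
\[
(1+\log_2n)\,(1+\ln(km))\cdot\opt\ =\ O(\log n\log m)\cdot\opt .
\]
\end{theorem}

\begin{proof}
Start with $F:=\emptyset$. As long as $\Delta(F)>0$, recompute the root-sets
and the blocks for $F$, and add to $F$ the set $Z$ given by
Lemma~\ref{lem:step}. Since $\varphi_i(\emptyset)=in$, the initial total
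excess is
\[
\Delta(\emptyset)=\sum_{i=1}^k(\mu_1+\dots+\mu_i)\le km .
\]
So there are at most $km$ steps.

A step that lowers the total excess from $\Delta$ to $\Delta'$ costs at most
\[
\lambda\cdot\opt\cdot\frac{\Delta-\Delta'}{\Delta}
\ \le\ \lambda\cdot\opt\cdot\bigl(H(\Delta)-H(\Delta')\bigr),
\]
where $H(0):=0$. Summing over the steps, the final set $F$ has cost at most
$\lambda\,H(km)\cdot\opt$. This set is feasible by
Corollary~\ref{cor:levels}, and the algorithm for Theorem~\ref{thm:BF} finds
the required branchings in it.
\end{proof}

\begin{remark}
Theorems~\ref{thm:hard} and \ref{thm:approx} place the best ratio achievable
in polynomial time between $\Omega(\log m)$ and $O(\log n\log m)$, assuming
$\mathbf{P}\ne\mathbf{NP}$. We do not know whether the factor $\lambda$ can be
removed. Our reduction uses an unbounded number of branchings, so it also
leaves open the complexity of the exact problem for a fixed $k\ge2$.
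\end{remark}

\end{document}
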